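\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\CUT}{CUT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Extension complexity of perfect matchings and cuts\\ in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the worst-case extension complexity of the perfect matching
polytope of an $n$-vertex planar graph is $\Theta(n^{3/2})$, and that the same
is true of the cut polytope. For perfect matchings the result holds on every
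fixed surface. Barahona (1993) and Gerards (1991) gave formulations of
polynomial size for these polytopes, but to our knowledge no superlinear lower
bound was known. Our lower bound also applies to second-order cone programs.
Up to a logarithmic factor, it applies to every linear relaxation that
satisfies the cycle inequalities, or the odd-set inequalities, with a fixed
additive error smaller than $1$.
\end{abstract}

\section{Introduction}

A \emph{linear formulation} of a set $P\subseteq\R^d$ consists of a polyhedron
$Q$ and an affine map $\pi$ with $\pi(Q)=P$. Its \emph{size} is the number of
inequalities used to describe $Q$; equations are free. The \emph{extension
complexity} $\xc(P)$ is the least size of a linear formulation of $P$, with
$\xc(\emptyset):=0$.

For a graph $G$ and $U\subseteq V(G)$, the \emph{cut} $\delta(U)$ is the set of
edges with exactly one end in $U$. The \emph{cut polytope} $\CUT(G)$ and the
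\emph{perfect matching polytope} $\PM(G)$ are the convex hulls, in $\R^{E(G)}$,
of the characteristic vectors of the cuts and of the perfect matchings of $G$,
respectively. Both have exponential extension complexity for complete graphs
and polynomial extension complexity for planar graphs. We determine the order
of growth in the planar case.

\begin{thm}\label{main}
For every fixed surface $\Sigma$ and even $n$, the maximum of $\xc(\PM(G))$
over the $n$-vertex graphs $G$ that embed in $\Sigma$ is $\Theta(n^{3/2})$.
The maximum of $\xc(\CUT(G))$ over the $n$-vertex planar graphs $G$ is
$\Theta(n^{3/2})$.
\end{thm}

The new part of Theorem~\ref{main} is the lower bound. It is attained by
explicit graphs: a triangular grid for cuts, and a cubic planar graph derived
from it for perfect matchings.

One consequence is a gap between linear size and size $n^{3/2}$ among
minor-closed classes.

\begin{cor}\label{gap}
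Let $\mathcal G$ be a minor-closed class of graphs. If some planar graph is not
in $\mathcal G$, then $\CUT(G)$ and $\PM(G)$ have extension complexity $O(n)$
for all $n$-vertex $G\in\mathcal G$. Otherwise each has worst-case extension
complexity $\Omega(n^{3/2})$ on $\mathcal G$.
\end{cor}

For cuts, we also obtain a bound for each individual planar graph.

\begin{cor}\label{grid}
Every planar graph $G$ of treewidth $w$ satisfies $\xc(\CUT(G))=\Omega(w^3)$.
The cut polytope of the $t\times t$ grid has extension complexity $\Theta(t^3)$.
\end{cor}

\subsection{State of the Art}

Yannakakis~\cite{Yan} related extension complexity to nonnegative
factorizations of slack matrices and to nondeterministic communication.
Building on this, Fiorini, Massar, Pokutta, Tiwary and de Wolf~\cite{FMPTW}
proved $\xc(\CUT(K_n))=2^{\Omega(n)}$, and Rothvo\ss~\cite{Rot} proved
$\xc(\PM(K_n))=2^{\Omega(n)}$. Lower bounds for approximate formulations appear
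in~\cite{BFPS,BP}. Avis and Tiwary~\cite{AT} showed that cut polytopes can have
superpolynomial extension complexity even for graphs that become planar after
the deletion of one vertex.

On the positive side, Barahona~\cite{Bar} gave polynomial-size formulations of
$\CUT(G)$ for $K_5$-minor-free $G$ and of $\PM(G)$ for planar $G$.
Gerards~\cite{Ger} extended the second result to every fixed surface. Nguyen,
Minoux and Nguyen~\cite{NMN} studied how small such formulations can be for
sparse graphs. They obtained size $O(nm)$ for the cycle relaxation of the cut
polytope of a graph with $m$ edges, hence $O(n^2)$ for planar graphs, and size
$O(n)$ for series-parallel graphs. Kolman, Kouteck\'y and Tiwary~\cite{KKT}
proved that, on graphs of bounded treewidth, linear size suffices for the
convex hull of any family of edge sets definable in monadic second-order logic.
This covers both of our polytopes.

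The spanning tree polytope is the natural point of comparison.
Williams~\cite{Wil} showed that it has a formulation of linear size for every
planar graph. Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP} obtained size
$O(n^{3/2})$ on every fixed surface, and Aprile, Fiorini, Huynh, Joret and
Wood~\cite{AFHJW} used balanced separators to obtain the same size in every
proper minor-closed class. For complete graphs, Pelleriti and
Pokutta~\cite{PP} recently gave the first lower bounds exceeding the order of
the dimension.

Applying the separator argument of~\cite{AFHJW} to the formulations of Barahona
and Gerards gives the $O(n^{3/2})$ bounds in Theorem~\ref{main}. We include the
proof but claim no new idea in it. In the other direction, the only bound we
know of for planar graphs is the dimension, which is at most $3n$. This left
open whether planar cuts and perfect matchings have linear-size formulations,
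as planar spanning trees do. Theorem~\ref{main} shows that they do not, and
that the separator bound is optimal.

\subsection{Setup and Proof Overview}\label{setup}

Graphs are finite and simple unless called multigraphs. We write
$[k]:=\{1,\dots,k\}$, $x(D):=\sum_{e\in D}x_e$, and $\sd$ for symmetric
difference. The characteristic vector of $D$ is $\chi^D$.

An \emph{odd pair} of a graph $G$ is a pair $I=(C,F)$ in which $C$ is a cycle
and $F\subseteq E(C)$ has odd size. Define
\[
 d_I(x):=\sum_{e\in F}(1-x_e)+\sum_{e\in E(C)\setminus F}x_e ,
 \qquad
 d(I,U):=d_I(\chi^{\delta(U)})=\bigl|F\sd(\delta(U)\cap E(C))\bigr| .
\]
The sets $\delta(U)\cap E(C)$ are exactly the even subsets of $E(C)$. Hence
$d(I,U)$ is odd, and its minimum over $U$ is $1$. The inequalities
$d_I(x)\ge1$ are the \emph{cycle inequalities}. For $0<\eta\le1$, let
\begin{align*}
 M_\eta(G)&:=\{x\in\R^{E(G)}: d_I(x)\ge\eta\text{ for every odd pair }I\},\\
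 N_\eta(G)&:=\{y\in\R^{E(G)}_{\ge0}: y(\delta(\{v\}))=1\text{ for all }v,\
   y(\delta(W))\ge\eta\text{ whenever }|W|\text{ is odd}\}.
\end{align*}
Edmonds~\cite{Edm} proved that $\PM(G)=N_1(G)$. Barahona and Mahjoub~\cite{BM}
proved that $\CUT(G)=M_1(G)\cap[0,1]^{E(G)}$ if $G$ has no $K_5$-minor.

A \emph{second-order cone} is a set $\{(t,z)\in\R\times\R^q:\|z\|_2\le t\}$
with $q\ge0$. A \emph{conic formulation of size $r$} of $P$ is a representation
\begin{equation}\label{conic}
 P=\pi(Q),\qquad Q=\{y\in\cL: A_j(y)\in K_j\text{ for all }j\in[r]\},
\end{equation}
where $\cL$ is an affine space, $\pi,A_1,\dots,A_r$ are affine maps, and
$K_1,\dots,K_r$ are second-order cones of any dimensions. Linear formulations
are the case in which every $K_j$ is $\R_{\ge0}$. We deduce our lower bounds
from the following statement.

\begin{thm}\label{technical}
For every integer $k\ge2$ there are a planar graph $T_k$ with $\binom{3k+2}{2}$
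vertices and a cubic planar graph $G_k$ with $27k(k+1)$ vertices with the
following property. Let $0<\eta\le1$, and let $P$ satisfy
\[
 \CUT(T_k)\subseteq P\subseteq M_\eta(T_k)
 \qquad\text{or}\qquad
 \PM(G_k)\subseteq P\subseteq N_\eta(G_k).
\]
\begin{enumerate}
\item[(a)] If $\eta=1$, then every conic formulation of $P$ has size at least
$k^3/130$.
\item[(b)] Every linear formulation of $P$ has size $\Omega(k^3/\log k)$, where
the implied constant depends only on $\eta$.
\end{enumerate}
\end{thm}

Part (b) fails for $\eta=0$, since the cube $[0,1]^{E(T_k)}$ satisfies
$d_I(x)\ge0$ for all $I$. In terms of optimization, (b) applies to any linear
relaxation of $\CUT(T_k)$ that overestimates the maximum cut by at most $1-\eta$
for all weights in $\{-1,0,1\}$. Indeed, the weights $1$ on $F$, $-1$ on
$E(C)\setminus F$ and $0$ elsewhere give the objective $|F|-d_I(x)$.

We now outline the proof for cuts. Perfect matchings then follow by a classical
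reduction.

\paragraph{Three disagreements versus one:}
A linear formulation of size $r$ covers the pairs $(I,U)$ with $d(I,U)>1$ by
$r$ \emph{rectangles} $\cA\times\cB$, none of which contains a pair with
$d(I,U)=1$. So we seek a distribution on pairs with $d(I,U)=3$ that gives every
such rectangle probability $O(k^{-3})$. This is an instance of the corruption
method~\cite{Raz}. Comparing three violations with one is also central to the
work of Rothvo\ss~\cite{Rot} and of G\"o\"os, Jain and Watson~\cite{GJW}.

\paragraph{Triangles with cut corners:}
The triangular grid has three directions. We choose one of $k$ lines in each
direction, and let $C$ be the boundary of the resulting triangle with its three
corners cut off. We choose $U$ uniformly at random, and let $F$ disagree with
$\delta(U)$ precisely on the three corner edges. Complementing $U$ along any one
of the three lines removes two disagreements. A rectangle must therefore forbid
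each of these three moves. We say that it \emph{pins} the three lines.

\paragraph{Counting pinned lines:}
A family $\cB$ can pin a line by prescribing the side of one of its vertices.
That halves $\cB$, so few lines can be pinned in this way. However, $\cB$ is
arbitrary. It may impose parity conditions or forbid long patterns, and the
pinned lines may depend on $U$. To handle this, we reveal the lines of one
direction in order. Each pinned line then saves one bit in a description of $U$,
and Kraft's inequality~\cite{Kra} shows that few sets $U$ have many pinned
lines. The geometry ensures that whether a line is pinned can be defined
without reference to the other two lines. The three directions thus contribute
three factors of $1/k$.

\subsection{Paper Organization}

Section~\ref{blocks} defines the grid and proves two general lemmas.
Section~\ref{lower} proves Theorem~\ref{technical} and derives the results
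stated above. Section~\ref{discussion} lists some open problems. The upper
bounds are proved in Appendix~\ref{upper}.

\section{Building blocks}\label{blocks}

\subsection{The Triangular Grid}

Let $T_k$ be the graph with vertex-set
\[
 V:=\{v=(v_1,v_2,v_3)\in\mathbb Z^3: v_1+v_2+v_3=0,\ v_1,v_2,v_3\le k\},
\]
in which two vertices are adjacent if their difference is a permutation of
$(1,-1,0)$. This is a triangle of side $3k$ in the triangular lattice. It has
$\binom{3k+2}{2}$ vertices and $9k^2$ inner faces, and its outer cycle has
length $9k$. For $i\in[3]$ and $0\le j\le k$, let
\[
 L_{i,j}:=\{v\in V:v_i=j\},\qquad V_{i,j}:=\{v\in V:v_i\le j\}.
\]

Fix $p=(p_1,p_2,p_3)\in[k]^3$. For $i\in[3]$, let
\[
 S_i(p):=\{v\in V: v_i=p_i\text{ and }v_j<p_j\text{ for both }j\ne i\}.
\]
These three sets are pairwise disjoint, and each induces a path on
$p_1+p_2+p_3-1\ge2$ vertices. The ends of $S_i(p)$ are the two vertices
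$u_{ij}$, $j\neq i$, where $u_{ij}$ has $i$-th coordinate $p_i$ and $j$-th
coordinate $p_j-1$. The vertices $u_{ij}$ and $u_{ji}$ are adjacent. The three
paths and the \emph{corner edges}
\[
 J_p:=\{u_{12}u_{21},\ u_{13}u_{31},\ u_{23}u_{32}\}
\]
therefore form a cycle $C_p$ of length less than $9k$. The definitions give the
following.

\begin{obs}\label{geometry}
For all $p\in[k]^3$ and $i\in[3]$, we have $V(C_p)\subseteq V_{i,p_i}$ and
$V(C_p)\cap L_{i,p_i}=S_i(p)$. Exactly two edges of $C_p$ have one end in
$S_i(p)$ and the other end outside it, and both belong to $J_p$.
\end{obs}

\subsection{A Kraft-Type Inequality}

Let $V_0\subsetneq V_1\subsetneq\dots\subsetneq V_k=V$ be finite sets, and let
$L_j:=V_j\setminus V_{j-1}$. Fix a family $\cB\subseteq2^V$ and a number
$0<\theta<1$. For $U\subseteq V$ and $0\le j\le k$, define the \emph{weight}
\[
 \omega_j(U):=\Pr\bigl[(U\cap V_j)\cup(R\setminus V_j)\in\cB\bigr],
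\]
where $R$ is a uniformly random subset of $V$. An index $j\in[k]$ is
\emph{pinned} for $U$ if
\[
 \omega_j(U\sd L_j)<\theta\,\omega_j(U).
\]
Both $\omega_j(U)$ and this condition depend only on $U\cap V_j$. Let $N(U)$ be
the number of indices pinned for $U$.

The function $f(t):=\sqrt{2+2t}-\sqrt t$ is strictly decreasing on $[0,1]$, with
$f(0)=\sqrt2$ and $f(1)=1$. So $f(\theta)>1$, and we can define
\[
 \kappa_\theta:=\max_{t\ge0}\,t^3f(\theta)^{-t}
   =\Bigl(\frac{3}{e\ln f(\theta)}\Bigr)^3 .
\]
As $\theta\to0$, $\kappa_\theta$ tends to $(6/(e\ln2))^3<32.3$.

\begin{lem}\label{kraft}
For a uniformly random $U\subseteq V$,
\[
 \E\bigl[\mathbf 1_{U\in\cB}\,f(\theta)^{N(U)}\bigr]\le1,
 \qquad\text{and hence}\qquad
 \E\bigl[\mathbf 1_{U\in\cB}\,N(U)^3\bigr]\le\kappa_\theta .
\]
\end{lem}

\begin{proof}
Let $c:=f(\theta)$. Let $n_j(U)$ be the number of pinned indices in $[j]$, and
let $X_j:=\sqrt{\omega_j(U)}\,c^{n_j(U)}$. Then $X_0\le1$ and
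$X_k=\mathbf 1_{U\in\cB}\,c^{N(U)}$. It suffices to show that
$\E X_j\le\E X_{j-1}$ for each $j\in[k]$.

Condition on $U\cap V_{j-1}$, which determines $\omega_{j-1}(U)$ and
$n_{j-1}(U)$. The possible values of $U\cap L_j$ split into pairs that are
complementary in $L_j$. Consider one pair, and let $a\ge a'$ be the two
corresponding values of $\omega_j$. The index $j$ is not pinned for the member
of weight $a'$. If it is not pinned for the other member either, then we use
$\sqrt a+\sqrt{a'}\le\sqrt{2(a+a')}$. If it is, then $a'=ta$ for some
$0\le t<\theta$, and
\[
 c\sqrt a+\sqrt{a'}\le\bigl(f(t)+\sqrt t\,\bigr)\sqrt a=\sqrt{2(a+a')} .
\]
In both cases the mean of $X_j$ over the pair is at most
$c^{n_{j-1}(U)}\sqrt{(a+a')/2}$. The mean of $(a+a')/2$ over all pairs is
$\omega_{j-1}(U)$. By concavity of the square root, the conditional expectation
of $X_j$ is at most $X_{j-1}$.
\end{proof}

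\subsection{Rectangles from Conic Formulations}

For linear formulations, the next lemma is the usual rectangle covering
argument~\cite{Yan,FKPT}, and the factor $4$ is unnecessary. Zero patterns were
used to study second-order cone formulations by Fawzi~\cite{Faw}. The random
colouring below is the standard one-bit test for inequality.

\begin{lem}\label{cover}
Suppose that $P$ has a conic formulation of size $r$. Let $(h_I)$ be a finite
family of affine functions, each nonnegative on $P$ and zero at some point of
$P$. Let $(x_U)$ be a finite family of points of $P$. Let $\mu$ be a probability
distribution on the pairs $(I,U)$ with $h_I(x_U)>0$. Then there is a rectangle
$\cA\times\cB$ with $\mu(\cA\times\cB)\ge1/(4r)$ such that $h_I(x_U)>0$ for all
$(I,U)\in\cA\times\cB$.
\end{lem}

\begin{proof}
Use the notation of \eqref{conic}. For each $U$, choose $y_U\in Q$ with
$\pi(y_U)=x_U$. For each $I$, the set $Z_I:=\{y\in Q:h_I(\pi(y))=0\}$ is
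nonempty and convex. Choose $z_I$ in its relative interior, and let $K_{I,j}$ be
the smallest face of $K_j$ containing $A_j(z_I)$. We claim that, for $y\in Q$,
\begin{equation}\label{faces}
 y\in Z_I\iff A_j(y)\in K_{I,j}\text{ for all }j\in[r].
\end{equation}
Put $y':=z_I+\varepsilon(z_I-y)$, where $\varepsilon>0$ is small. If $y\in Z_I$,
then $y'\in Z_I$. So $A_j(z_I)$ is a proper convex combination of the points
$A_j(y)$ and $A_j(y')$ of $K_j$, and both lie in the face $K_{I,j}$.
Conversely, suppose $A_j(y)\in K_{I,j}$ for all $j$. Since $A_j(z_I)$ lies in
the relative interior of $K_{I,j}$, we have $A_j(y')\in K_{I,j}$ for all $j$, so
$y'\in Q$. Then $0\le h_I(\pi(y'))=-\varepsilon h_I(\pi(y))$, and so $y\in Z_I$.

Let $D_j:=\{(I,U):A_j(y_U)\notin K_{I,j}\}$. By \eqref{faces}, the union of
$D_1,\dots,D_r$ is exactly the set of pairs with $h_I(x_U)>0$. Fix $j$ with
$\mu(D_j)\ge1/r$.

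Every face of $K_j$ other than $K_j$ itself is $\{0\}$ or a ray. Colour red or
blue, independently and uniformly, each of the finitely many rays that equal
some $K_{I,j}$ or are spanned by some $A_j(y_U)$. Let
\[
 \cA:=\{I:K_{I,j}\text{ is }\{0\}\text{ or a red ray}\},\qquad
 \cB:=\{U:A_j(y_U)\text{ spans a blue ray}\}.
\]
Then $\cA\times\cB\subseteq D_j$. If $(I,U)\in D_j$, then $A_j(y_U)$ spans a
ray, and $K_{I,j}$ is $\{0\}$ or a different ray. So $(I,U)\in\cA\times\cB$ with
probability at least $1/4$. Hence some colouring gives
$\mu(\cA\times\cB)\ge1/(4r)$.
\end{proof}

\section{The Lower Bound -- Proof of Theorem~\ref{technical}}\label{lower}

Fix $k\ge2$, let $V=V(T_k)$, and let $\cI$ be the set of odd pairs of $T_k$
whose cycle is $C_p$ for some $p\in[k]^3$. Sections~\ref{distribution}
to~\ref{approximate} treat the case $\CUT(T_k)\subseteq P\subseteq M_\eta(T_k)$.

\subsection{The Hard Distribution}\label{distribution}

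Choose $p\in[k]^3$ and $U,R\subseteq V$ independently and uniformly at random.
Let
\[
 F:=\bigl(\delta(U)\cap E(C_p)\bigr)\sd J_p,\qquad I:=(C_p,F).
\]
Since $|J_p|=3$, the set $F$ has odd size, so $I\in\cI$. For $i\in[3]$, let
\[
 U_i:=\bigl((U\sd L_{i,p_i})\cap V_{i,p_i}\bigr)\cup(R\setminus V_{i,p_i}).
\]
That is, $U_i$ agrees with $U$ before the chosen line of direction $i$, is
complemented on that line, and is resampled beyond it.

By Observation~\ref{geometry}, $U_i$ and $U$ differ on $V(C_p)$ exactly in
$S_i(p)$. So $\delta(U_i)$ and $\delta(U)$ differ on $E(C_p)$ exactly in two
edges of $J_p$. Therefore, in every outcome,
\begin{equation}\label{values}
 d(I,U)=3\qquad\text{and}\qquad d(I,U_i)=1\quad\text{for each }i\in[3].
\end{equation}

\begin{lem}\label{corruption}
For all $\cA\subseteq\cI$, all $\cB\subseteq2^V$ and all $0<\theta<1$,
\[
 \Pr[I\in\cA,\ U\in\cB]\le\frac{\kappa_\theta}{k^3}
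   +\frac1\theta\sum_{i=1}^3\Pr[I\in\cA,\ U_i\in\cB].
\]
\end{lem}

\begin{proof}
For each $i\in[3]$, apply the definitions preceding Lemma~\ref{kraft} to $\cB$,
$\theta$ and the chain $V_{i,0}\subsetneq\dots\subsetneq V_{i,k}=V$. Denote the
weights by $\omega_{i,j}$ and the number of pinned indices by $N_i(U)$. Let
$\mathcal E_i$ be the event that $p_i$ is pinned for $U$ with respect to the
$i$-th chain.

\emph{All three lines are pinned.}
For fixed $U$, exactly $N_1(U)N_2(U)N_3(U)$ of the $k^3$ values of $p$ satisfy
$\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3$. Since
$N_1N_2N_3\le(N_1^3+N_2^3+N_3^3)/3$, Lemma~\ref{kraft} gives
\[
 \Pr[U\in\cB,\ \mathcal E_1,\ \mathcal E_2,\ \mathcal E_3]
 =k^{-3}\,\E\bigl[\mathbf 1_{U\in\cB}N_1(U)N_2(U)N_3(U)\bigr]
 \le\kappa_\theta/k^3 .
\]

\emph{Some line is not pinned.}
Fix $i$, and condition on $p$ and $U\cap V_{i,p_i}$. These determine whether
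$\mathcal E_i$ occurs. They also determine $I$, because
$V(C_p)\subseteq V_{i,p_i}$. The conditional probability of $U\in\cB$ is
$\omega_{i,p_i}(U)$, and that of $U_i\in\cB$ is
$\omega_{i,p_i}(U\sd L_{i,p_i})$. When $\mathcal E_i$ fails, the first is at
most $1/\theta$ times the second. Hence
\[
 \Pr[I\in\cA,\ U\in\cB,\ \neg\mathcal E_i]
 \le\frac1\theta\Pr[I\in\cA,\ U_i\in\cB].
\]
Adding the four bounds proves the lemma.
\end{proof}

\subsection{Exact Formulations}

\begin{proof}[Proof of Theorem~\ref{technical}(a) for cuts]
Suppose $\CUT(T_k)\subseteq P\subseteq M_1(T_k)$, and let $P$ have a conic
formulation of size $r$. Each function $d_I-1$, $I\in\cI$, is nonnegative on $P$
and vanishes at some cut. Apply Lemma~\ref{cover} to these functions, the points
$\chi^{\delta(U)}$, and the distribution of $(I,U)$, which is permitted by
\eqref{values}. We obtain a rectangle $\cA\times\cB$ on which $d>1$ and for
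which $\Pr[I\in\cA,\ U\in\cB]\ge1/(4r)$.

By \eqref{values}, the pair $(I,U_i)$ never lies in this rectangle. So
Lemma~\ref{corruption} gives $1/(4r)\le\kappa_\theta/k^3$ for every
$0<\theta<1$. Letting $\theta\to0$ yields $r\ge k^3/130$.
\end{proof}

\subsection{Approximate Formulations}\label{approximate}

Here we turn Lemma~\ref{corruption} into a hyperplane separation bound, in the
manner of~\cite{BFPS,Rot}.

\begin{proof}[Proof of Theorem~\ref{technical}(b) for cuts]
Suppose $\CUT(T_k)\subseteq P\subseteq M_\eta(T_k)$ and $P=\pi(Q)$, where
$Q=\{y\in\cL:g_1(y)\ge0,\dots,g_r(y)\ge0\}$ with $\cL$ an affine space and each
$g_j$ affine. Let $g_0:=1$. For each $I'\in\cI$, the function
$d_{I'}\circ\pi-\eta$ is nonnegative on $Q$. By the affine form of Farkas'
lemma~\cite[Corollary~7.1h]{Sch}, it equals $\sum_{j=0}^ra_j(I')g_j$ on $\cL$,
for some coefficients $a_j(I')\ge0$. For each $U'\subseteq V$, let
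$b_j(U')\ge0$ be the value of $g_j$ at a fixed preimage of $\chi^{\delta(U')}$
in $Q$. Then
\begin{equation}\label{factor}
 d(I',U')-\eta=\sum_{j=0}^ra_j(I')\,b_j(U')
 \qquad\text{for all }I'\in\cI,\ U'\subseteq V.
\end{equation}

Let $\theta:=1-\eta/2$ and $\gamma:=3\kappa_\theta(1+\ln(3k))/k^3$. We claim
that each term $(a,b)=(a_j,b_j)$ satisfies
\begin{equation}\label{term}
 \E[a(I)b(U)]\le\gamma+\frac1\theta\sum_{i=1}^3\E[a(I)b(U_i)].
\end{equation}
This is trivial if $a$ is identically zero. Otherwise, rescale $a$ and $b$,
keeping their product fixed, so that $\max a=1$. The left side of
\eqref{factor} is less than $9k$, so $\max b<9k$. By \eqref{values} and
\eqref{factor}, we have $a(I)b(U)<3$ in every outcome. Therefore
\[
 \E[a(I)b(U)]=\iint_\Omega\Pr[a(I)>s,\ b(U)>t]\,ds\,dt,
\]
where $\Omega:=\{(s,t):0<s<1,\ 0<t<9k,\ st<3\}$. The area of $\Omega$ is
$3+3\ln(3k)$. Apply Lemma~\ref{corruption} with $\cA=\{a>s\}$ and
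$\cB=\{b>t\}$, and integrate over $\Omega$. The constant term contributes
$\gamma$. The integral of $\Pr[a(I)>s,\ b(U_i)>t]$ over $\Omega$ is at most
$\E[a(I)b(U_i)]$. This proves \eqref{term}.

Summing \eqref{term} over $j$, and using \eqref{values} and \eqref{factor}, gives
\[
 3-\eta\le(r+1)\gamma+3(1-\eta)/\theta .
\]
Since $1-\eta\le\theta^2$, the last term is at most $3\theta=3-3\eta/2$. Thus
\[
 r+1\ge\frac{\eta}{2\gamma}=\frac{\eta\,k^3}{6\kappa_\theta(1+\ln(3k))}.\qedhere
\]
\end{proof}

\subsection{From Cuts to Perfect Matchings}

We use the correspondence of Fisher~\cite{Fis} between cuts and perfect
matchings, and check that it preserves $\eta$. Add a vertex in the outer face of
$T_k$, adjacent to every vertex of the outer cycle. The result is a plane
triangulation $T_k^+$ with $9k^2+9k$ faces.

The vertices of $G_k$ are the pairs $(\varphi,e)$ in which $e$ is an edge of a
face $\varphi$ of $T_k^+$. The three vertices belonging to one face are joined by
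three \emph{triangle edges}. The two vertices belonging to an edge $e$ are
joined by an edge $e^*$. Thus $G_k$ is the dual of $T_k^+$ with each vertex
replaced by a triangle. It is cubic and planar, and has $27k(k+1)$ vertices.
Define the affine map
\[
 \sigma:\R^{E(G_k)}\to\R^{E(T_k)},\qquad \sigma(y)_e:=1-y_{e^*}.
\]

\begin{lem}\label{fisher}
We have $\CUT(T_k)\subseteq\sigma(\PM(G_k))$, and
$\sigma(N_\eta(G_k))\subseteq M_\eta(T_k)$ for all $0<\eta\le1$.
\end{lem}

\begin{proof}
Let $U\subseteq V(T_k)$, and let $D$ be the cut defined by $U$ in $T_k^+$. Each
face has zero or two edges in $D$. Take $e^*$ for every edge $e\notin D$ of
$T_k^+$. For each face $\varphi$ with two edges $e,e'\in D$, also take the
triangle edge joining $(\varphi,e)$ to $(\varphi,e')$. These edges form a perfect
matching of $G_k$, which $\sigma$ maps to $\chi^{\delta(U)}$. This proves the
first inclusion.

Now let $y\in N_\eta(G_k)$ and $x:=\sigma(y)$, and let $I=(C,F)$ be an odd pair
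of $T_k$. Let $W_0$ consist of the vertices $(\varphi,e)$ with $\varphi$ inside
$C$. Let $W_1$ consist of those members of $W_0$ with $e\in E(C)\setminus F$,
and let $W:=W_0\setminus W_1$. Each edge strictly inside $C$ contributes two
vertices to $W$, each edge of $F$ contributes one, and no other edge contributes
any. So $|W|$ is odd.

Every edge of $\delta(W)$ is either $e^*$ for some $e\in F$, or a triangle edge
with an end in $W_1$. For $e\in F$ we have $y_{e^*}=1-x_e$. For
$(\varphi,e)\in W_1$, the degree equation shows that the two triangle edges at
$(\varphi,e)$ have total value $1-y_{e^*}=x_e$. As $y\ge0$, it follows that
$\eta\le y(\delta(W))\le d_I(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical} for perfect matchings]
If $\PM(G_k)\subseteq P\subseteq N_\eta(G_k)$, then
$\CUT(T_k)\subseteq\sigma(P)\subseteq M_\eta(T_k)$ by Lemma~\ref{fisher}.
Composing with $\sigma$ turns a linear or conic formulation of $P$ into one of
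$\sigma(P)$ of the same kind and size. Both parts now follow from the case of
cuts.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and its Corollaries}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are Lemmas~\ref{uppercut} and~\ref{uppermatching}. For the lower
bounds, let $n$ be large and choose the largest $k$ with $27k(k+1)\le n$. Add
isolated vertices to $T_k$, or isolated edges to $G_k$ when $n$ is even, to reach
$n$ vertices. The graphs remain planar, and the relevant polytopes are unchanged
up to affine isomorphism. By Theorem~\ref{technical}(a), their extension
complexity is at least $k^3/130=\Omega(n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
A minor-closed class that omits a planar graph has bounded treewidth~\cite{RS},
and then the theorem of~\cite{KKT} quoted in the introduction applies. Any other
minor-closed class contains all planar graphs, and Theorem~\ref{main} applies.
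\end{proof}

\begin{proof}[Proof of Corollary~\ref{grid}]
Deleting an edge or a vertex projects the cut polytope. Contracting an edge $e$
restricts it to the face $x_e=0$ and then projects. So $\xc(\CUT(\cdot))$ does
not increase under taking minors, as observed in~\cite{AT}.

Assign to each $v\in V(T_k)$ the two points $(v_1-v_3,\,v_2)$ and
$(v_1-v_3+1,\,v_2)$ of the square lattice. These horizontal dominoes are
pairwise disjoint, and adjacent vertices of $T_k$ receive adjacent dominoes. They
occupy $6k+2$ columns and $3k+1$ rows. Hence $T_k$ is a minor of the
$(6k+2)\times(6k+2)$ grid.

Theorem~\ref{technical}(a) now gives the lower bound for grids, and
Lemma~\ref{uppercut} gives the upper bound. Finally, every planar graph of
treewidth at least $6t$ has the $t\times t$ grid as a minor~\cite{RST}.
\end{proof}

\section{Discussion}\label{discussion}

The lower bound for cuts uses the grid only through Observation~\ref{geometry}
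and the length of the cycles $C_p$. It therefore applies to other graphs with
three suitable families of lines. For example, in $K_{3k}$ one can take the lines
to be single vertices and the cycles $C_p$ to be triangles. This shows that the
metric polytope, which is defined by the $O(n^3)$ cycle inequalities on the
triangles of $K_n$, has extension complexity $\Theta(n^3)$.

We leave three questions. First, which proper minor-closed classes have perfect
matching polytopes of extension complexity $O(n^{3/2})$? The formulation in
Appendix~\ref{upper} depends on duality on a surface. Second, can the factor
$\log k$ in Theorem~\ref{technical}(b) be removed? Third, how large must
semidefinite formulations of these polytopes be for planar graphs?
Lemma~\ref{cover} relies on every proper nonzero face of a second-order cone
being a ray, so it does not extend directly to semidefinite blocks of order
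three or more.

\begin{thebibliography}{99}\small
\bibitem{AST} N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar
graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.
\bibitem{AFHJW} M. Aprile, S. Fiorini, T. Huynh, G. Joret, D. R. Wood. Smaller
extended formulations for spanning tree polytopes in minor-closed classes and
beyond. \emph{Electron. J. Combin.} 28(4) (2021). arXiv:2106.11945.
\bibitem{AT} D. Avis, H. R. Tiwary. On the extension complexity of combinatorial
polytopes. \emph{Math. Program.} 153 (2015), 95--115.
\bibitem{Bar} F. Barahona. On cuts and matchings in planar graphs.
\emph{Math. Program.} 60 (1993), 53--68.
\bibitem{BM} F. Barahona, A. R. Mahjoub. On the cut polytope.
\emph{Math. Program.} 36 (1986), 157--173.
\bibitem{BFPS} G. Braun, S. Fiorini, S. Pokutta, D. Steurer. Approximation limits
of linear programs (beyond hierarchies). \emph{Math. Oper. Res.} 40 (2015),
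756--772.
\bibitem{BP} G. Braun, S. Pokutta. The matching polytope does not admit
fully-polynomial size relaxation schemes. \emph{Proc. SODA} (2015).
\bibitem{Edm} J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices.
\emph{J. Res. Nat. Bur. Standards} 69B (1965), 125--130.
\bibitem{Faw} H. Fawzi. On representing the positive semidefinite cone using the
second-order cone. \emph{Math. Program.} 175 (2019), 109--118.
\bibitem{FHJP} S. Fiorini, T. Huynh, G. Joret, K. Pashkovich. Smaller extended
formulations for the spanning tree polytope of bounded-genus graphs.
\emph{Discrete Comput. Geom.} 57 (2017), 757--761.
\bibitem{FKPT} S. Fiorini, V. Kaibel, K. Pashkovich, D. O. Theis. Combinatorial
bounds on nonnegative rank and extended formulations. \emph{Discrete Math.} 313
(2013), 67--83.
\bibitem{FMPTW} S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary, R. de Wolf.
Exponential lower bounds for polytopes in combinatorial optimization.
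\emph{J. ACM} 62(2) (2015).
\bibitem{Fis} M. E. Fisher. On the dimer solution of planar Ising models.
\emph{J. Math. Phys.} 7 (1966), 1776--1781.
\bibitem{Ger} A. M. H. Gerards. Compact systems for $T$-join and perfect matching
polyhedra of graphs with bounded genus. \emph{Oper. Res. Lett.} 10 (1991),
377--382.
\bibitem{GJW} M. G\"o\"os, R. Jain, T. Watson. Extension complexity of independent
set polytopes. \emph{SIAM J. Comput.} 47 (2018), 241--269.
\bibitem{KKT} P. Kolman, M. Kouteck\'y, H. R. Tiwary. Extension complexity, MSO
logic, and treewidth. \emph{Proc. SWAT}, LIPIcs 53 (2016), 18:1--18:14.
\bibitem{Kra} L. G. Kraft. \emph{A device for quantizing, grouping, and coding
amplitude-modulated pulses}. Master's thesis, MIT, 1949.
\bibitem{MT} B. Mohar, C. Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins
University Press, 2001.
\bibitem{NMN} V. H. Nguyen, M. Minoux, D. P. Nguyen. Reduced-size formulations for
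metric and cut polyhedra in sparse graphs. \emph{Networks} 69 (2017), 142--150.
\bibitem{PP} N. Pelleriti, S. Pokutta. A near-cubic lower bound on the extension
complexity of the spanning tree polytope. arXiv:2612.14834 (2026).
\bibitem{Raz} A. A. Razborov. On the distributional complexity of disjointness.
\emph{Theoret. Comput. Sci.} 106 (1992), 385--390.
\bibitem{RS} N. Robertson, P. D. Seymour. Graph minors. V. Excluding a planar
graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.
\bibitem{RST} N. Robertson, P. Seymour, R. Thomas. Quickly excluding a planar
graph. \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.
\bibitem{Rot} T. Rothvo\ss. The matching polytope has exponential extension
complexity. \emph{J. ACM} 64(6) (2017).
\bibitem{Sch} A. Schrijver. \emph{Theory of Linear and Integer Programming}.
Wiley, 1986.
\bibitem{Wil} J. C. Williams. A linear-size zero-one programming model for the
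minimum spanning tree problem in planar graphs. \emph{Networks} 39 (2002),
53--60.
\bibitem{Yan} M. Yannakakis. Expressing combinatorial optimization problems by
linear programs. \emph{J. Comput. System Sci.} 43 (1991), 441--466.
\end{thebibliography}

\appendix
\section{Formulations of Size $O(n^{3/2})$}\label{upper}

Like Barahona~\cite{Bar} and Gerards~\cite{Ger}, we express the exponentially
many constraints through shortest closed walks. As in~\cite{AFHJW}, we choose the
starting points of these walks in balanced separators. We use the theorem of
Alon, Seymour and Thomas~\cite{AST}: every $s$-vertex graph with no $K_t$-minor
has a set of at most $t^{3/2}\sqrt s$ vertices whose deletion leaves components
with at most $2s/3$ vertices each.

Let $H$ be a multigraph whose edges have labels $\lambda(e)$ in a group
$\Lambda=\mathbb F_2^q$ and lengths $\ell_e$. The label $\lambda(W)$ and length
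$\ell(W)$ of a walk or edge set $W$ are the sums over its edges, with
multiplicity. Loops and pairs of parallel edges count as cycles, and a walk with
no edges counts as closed.

\begin{lem}\label{walks}
Fix $t$ and $q$. Let $H$ have $s$ vertices, $m$ edges and no $K_t$-minor. There
is a linear system with $O((m+s)\sqrt s)$ inequalities, in the variables
$\ell\in\R^{E(H)}$, $\tau\in\R^\Lambda$ and auxiliary variables, such that:
\begin{enumerate}
\item[(i)] every solution satisfies $\tau_{\lambda(C)}\le\ell(C)$ for each cycle
$C$ of $H$;
\item[(ii)] if $\ell\ge0$, $\tau\le1$, and $\tau_{\lambda(W)}\le\ell(W)$ for each
closed walk $W$, then $(\ell,\tau)$ extends to a solution.
\end{enumerate}
\end{lem}

\begin{proof}
For an induced subgraph $H'$ and a vertex $u\in V(H')$, introduce new variables
$z(v,h)$ for $v\in V(H')$ and $h\in\Lambda$, with the constraints
\begin{equation}\label{potential}
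 z(u,0)=0,\qquad z(w,h+\lambda(e))\le z(v,h)+\ell_e,\qquad \tau_h\le z(u,h).
\end{equation}
Here $h$ ranges over $\Lambda$, and $e=vw$ ranges over the edges of $H'$ in both
directions. Summing along a cycle $C$ of $H'$ through $u$ gives
$\tau_{\lambda(C)}\le\ell(C)$. Under the hypotheses of (ii), we can satisfy
\eqref{potential} by letting $z(v,h)$ be the minimum of $1$ and the lengths of all
walks in $H'$ from $u$ to $v$ with label $h$.

Start with $H'=H$. Choose a separator $X$ of $H'$ as above, impose
\eqref{potential} for each $u\in X$, and recurse on the components of $H'-X$.
Every cycle of $H$ lies in some $H'$ whose separator it meets, which proves (i).
Property (ii) holds because the copies of \eqref{potential} have disjoint
auxiliary variables.

The graphs at depth $j$ of the recursion are vertex-disjoint, and each has at
most $(2/3)^js$ vertices. Together they contribute at most
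$t^{3/2}\sqrt{(2/3)^js}\cdot2^q(2m+s)$ inequalities. The sum over $j$ is
$O((m+s)\sqrt s)$.
\end{proof}

\begin{lem}\label{uppercut}
Every $n$-vertex graph $G$ with no $K_5$-minor satisfies
$\xc(\CUT(G))=O(n^{3/2})$.
\end{lem}

\begin{proof}
Take $\Lambda=\mathbb F_2$. Form $H$ by replacing each edge $e$ of $G$ with two
parallel edges, one of label $0$ and length $x_e$, and one of label $1$ and
length $1-x_e$. Impose the system of Lemma~\ref{walks} together with $\tau_0=0$,
$\tau_1=1$ and $0\le x\le1$. As $G$ has $O(n)$ edges, there are $O(n^{3/2})$
inequalities.

By (i), every solution satisfies all cycle inequalities, so $x\in\CUT(G)$ by the
theorem of Barahona and Mahjoub. Conversely, let $x=\chi^{\delta(U)}$. A closed
walk of length $0$ uses an edge of label $1$ exactly when it crosses $\delta(U)$,
so it has label $0$. Hence every closed walk of label $1$ has length at least
$1$, and (ii) applies. By convexity, every point of $\CUT(G)$ extends to a
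solution.
\end{proof}

\begin{lem}\label{uppermatching}
For every fixed surface $\Sigma$, every $n$-vertex graph $G$ that embeds in
$\Sigma$ satisfies $\xc(\PM(G))=O(n^{3/2})$.
\end{lem}

\begin{proof}
The polytope is the product of those of the components of $G$, so we may assume
that $G$ is connected and $n$ is even. Then $G$ has a cellular embedding in a
surface whose Euler genus $g$ is at most that of $\Sigma$; see~\cite{MT}. Let $H$
be the dual multigraph, and identify $E(H)$ with $E(G)$. It has $O(n)$ vertices
and edges, and no $K_t$-minor for some $t$ depending only on $\Sigma$. Call an
edge set \emph{even} if all its degrees in $H$ are even, counting loops twice.

By Euler's formula, the face boundaries of $G$ span a subspace of codimension $g$
in the cycle space of $G$ over $\mathbb F_2$. Choose $Z_1,\dots,Z_g$ that
together with the face boundaries span the cycle space. The cuts of $G$ are the
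edge sets orthogonal to this space. So $D$ is a cut if and only if $D$ is even
and $|D\cap Z_i|$ is even for all $i\in[g]$.

Since $G$ is connected and $n$ is even, there is a set $Z_0\subseteq E(G)$ in
which every vertex of $G$ has odd degree. Then
$|\delta(W)\cap Z_0|\equiv|W|\pmod2$ for all $W\subseteq V(G)$. Let
$\Lambda:=\mathbb F_2^{g+1}$, let $\lambda(e)$ record which of $Z_0,\dots,Z_g$
contain $e$, and let $h^*:=(1,0,\dots,0)$. The cuts $\delta(W)$ with $|W|$ odd are
now exactly the even sets with label $h^*$.

Impose the system of Lemma~\ref{walks} with $\ell=y$, together with $y\ge0$, the
degree equations of $G$, and
\[
 \tau_{h^*}\ge1,\qquad \tau_{h+h'}\le\tau_h+\tau_{h'}\quad(h,h'\in\Lambda).
\]
There are $O(n^{3/2})$ inequalities. If $|W|$ is odd, then $\delta(W)$ is an
edge-disjoint union of cycles of $H$ whose labels sum to $h^*$. So (i) gives
$y(\delta(W))\ge\tau_{h^*}\ge1$ in every solution, and $y\in\PM(G)$ by Edmonds'
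theorem.

Conversely, let $y\in\PM(G)$. Let $\tau_h$ be the minimum of $1$ and the values
$y(D)$ over all even sets $D$ with label $h$. Then $\tau_{h^*}=1$. The inequality
$\tau_{h+h'}\le\tau_h+\tau_{h'}$ holds because the symmetric difference of two
even sets is even and $y\ge0$. The edges that a closed walk uses an odd number of
times form an even set with the same label and no greater length. Hence (ii)
applies, and $y$ extends to a solution.
\end{proof}

\end{document}
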